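\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\wt}{\operatorname{wt}}

\title{An Elementary Bound for\\ Even-Intersecting Families of Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M(n)$ be the largest size of a subset of $S_n$ in which the number of
agreements between any two distinct permutations is even. For even $n$,
Banerjee, Dewan and Mishra (2026) used the characters of $S_n$ to prove that
$n!!\leq M(n)\leq e^{n/2+O(n^{3/4}\log n)}\,n!!$. We give a short elementary
proof of the stronger estimate
$$
n!!\leq M(n)\leq \frac{16}{\sqrt{\pi n}}\,e^{n/2}\,n!!
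$$
for every even $n\geq 4$. The proof uses one sum of squares and the addition
formulas for sine and cosine. It also applies to arbitrary words of length $n$
on $n$ letters, where the upper bound is sharp up to a constant factor.
\end{abstract}

\section{Introduction}

The Erd\H{o}s--Ko--Rado theorem \cite{EKR} is the model for many results that
bound the size of a family in terms of its pairwise intersections. For
permutations $\sigma,\tau\in S_n$, the role of the intersection is played by
$$
\sigma\cap\tau:=\{j\in[n]:\sigma(j)=\tau(j)\}.
$$
Frankl and Deza \cite{FD} showed that a family in which this set is never empty
has at most $(n-1)!$ members. One may also prescribe the parity of the
intersections. By the Eventown theorem of Berlekamp \cite{Berlekamp} and Graver
\cite{Graver}, a family of even subsets of $[n]$ with even pairwise
intersections has at most $2^{\lfloor n/2\rfloor}$ members.

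This paper concerns the same parity condition in $S_n$. A family
$\F\subseteq S_n$ is \emph{even-intersecting} if $|\sigma\cap\tau|$ is even
whenever $\sigma,\tau\in\F$ are distinct, and we write
$$
M(n):=\max\{|\F|:\F\subseteq S_n\text{ is even-intersecting}\}.
$$
Throughout, $n$ is a positive even integer and $n!!=2^{n/2}(n/2)!$.

A special case of a question of Cameron, Deza and Frankl
\cite[Problem~5.12]{CDF} asks whether $M(n)\leq n!!$ for large even $n$. Their
general bound gives $M(n)\leq 8^{n/2+O(\log n)}\,n!!$, as computed in
\cite{BDM}. Recently, Banerjee, Dewan and Mishra \cite[Theorem~1]{BDM} proved
that, for some absolute constants $C$ and $n_0$ and all even $n\geq n_0$,
\begin{equation}\label{eq:BDM}
n!!\leq M(n)\leq e^{n/2+Cn^{3/4}\log n}\,n!!.
\end{equation}
Their proof combines Hoffman's bound and linear programming duality with
estimates for a weighted sum of the values of each irreducible character of
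$S_n$. These estimates rely on Pieri's rule, the Jacobi--Trudi identity and the
hook length formula.

We give a proof that needs none of these tools and removes the error term from
the exponent.

\begin{theorem}\label{thm:main}
For every even $n\geq 4$,
$$
n!!\leq M(n)\leq 16\,n^{n/2}\leq\frac{16}{\sqrt{\pi n}}\,e^{n/2}\,n!!.
$$
The family $S_2\wr S_{n/2}$ gives the lower bound.
\end{theorem}

In particular, \eqref{eq:BDM} holds with $C=1$ and $n_0=4$.

For the upper bound, we regard a permutation simply as a word of length $n$.
For $x,y\in[q]^n$, put $x\cap y:=\{j\in[n]:x_j=y_j\}$, and define
even-intersecting families in $[q]^n$ as above.

\begin{theorem}\label{thm:words}
Let $q\geq 3$ be an integer and let $n$ be even. Every even-intersecting family
$\F\subseteq[q]^n$ satisfies
$$
|\F|\leq\left(1-\frac2q\right)^{-n}q^{n/2}.
$$
\end{theorem}

The $q^{n/2}$ words of the form $(a_1,a_1,a_2,a_2,\ldots,a_{n/2},a_{n/2})$ are
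even-intersecting. For $q=n$, Theorem~\ref{thm:words} is therefore sharp up to
a constant factor. The question of Cameron, Deza and Frankl, which we do not
settle, requires an argument that distinguishes permutations from general
words.

Several ideas in the proof come from earlier work. Its positivity statement is
due to Delsarte \cite{Delsarte}. Parity enters through the identity
$a^{|x\cap y|}=(-a)^{|x\cap y|}$, which also underlies \cite{BDM}. There it is
used at the single value $a=\sqrt n$, whereas we chain together its
consequences at a sequence of values. Combining such a change of sign with the
MacWilliams substitution is familiar from Gleason's theorem on self-dual codes
\cite{Gleason}. Composing two reflections into a rotation through
$2\arcsin(1/\sqrt q)$, and repeating it for about a quarter turn, is the
geometry of Grover's search algorithm \cite{Grover,BBHT}.

Spectral and linear programming methods have been applied to Eventown problems
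for sets by Frankl and Tokushige \cite{FT}, Antipov and Cherkashin \cite{AC},
and Cherkashin and Prozorov \cite{CP}. For words, Ahlswede and Zhang \cite{AZ}
studied the maximum of $|A||B|$ over pairs $A,B\subseteq[q]^n$ whose mutual
distances have constant parity. For large $q$ that problem behaves differently
from ours: when $q$ is even, splitting the alphabet in half gives such a pair
with $|A|=|B|=(q/2)^n$.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} recalls Delsarte's inequalities, together with their
proof. In Section~\ref{sec:trig}, we put them in trigonometric form and prove
Theorem~\ref{thm:words}. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:perm}.

\section{Preliminaries}\label{sec:prelim}

We record the agreements in a family $\F\subseteq[q]^n$ by the polynomial
$$
W(u,v):=\sum_{x,y\in\F}u^{|x\cap y|}\,v^{\,n-|x\cap y|}.
$$
The sum runs over all ordered pairs, including those with $x=y$. Only the
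latter contribute when $v=0$, so
\begin{equation}\label{eq:diagonal}
W(u,0)=|\F|\,u^n.
\end{equation}
The following classical lemma holds for every family.

\begin{lemma}[Delsarte's inequalities \cite{Delsarte}]\label{lem:Delsarte}
There are real numbers $b_0,\ldots,b_n\geq0$, with $b_0=|\F|^2$, such that for
all real $s$ and $t$,
$$
W\bigl(s+(q-1)t,\;s-t\bigr)=\sum_{k=0}^n b_k\,s^{n-k}t^k.
$$
\end{lemma}

\begin{proof}
Let $\omega:=e^{2\pi i/q}$. The sum $\sum_{c=1}^{q-1}\omega^{c(x_j-y_j)}$ equals
$q-1$ if $x_j=y_j$, and $-1$ otherwise. Hence the left-hand side is
$$
\sum_{x,y\in\F}\,\prod_{j=1}^n
\Bigl(s+t\sum_{c=1}^{q-1}\omega^{c(x_j-y_j)}\Bigr)
=\sum_{z\in\{0,\ldots,q-1\}^n}s^{n-\wt(z)}\,t^{\wt(z)}\,
\Bigl|\sum_{x\in\F}\omega^{z\cdot x}\Bigr|^2,
$$
where $\wt(z)$ is the number of nonzero coordinates of $z$. All coefficients
on the right are nonnegative, and $z=0$ contributes $|\F|^2s^n$.
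\end{proof}

\section{A Trigonometric Bound}\label{sec:trig}

In this section, $q\geq3$ and $\F\subseteq[q]^n$ is a nonempty
even-intersecting family. Since $n$ is even, $|x\cap y|$ is even also when
$x=y$. Therefore
\begin{equation}\label{eq:even}
W(-u,v)=W(u,v).
\end{equation}

\subsection{An Angular Transform}

Put $\alpha:=\arcsin(1/\sqrt q)$, so that
$$
0<\alpha<\frac\pi4,\qquad \cot^2\alpha=q-1,\qquad \cos2\alpha=1-\frac2q.
$$
We follow $W$ along an ellipse that passes through $(1,1)$, where its value is
$|\F|^2$, and through $(\sqrt q,0)$, where its value is $q^{n/2}|\F|$.

\begin{definition}[Angular transform]
For $\varphi\in\mathbb R$, let
$$
T(\varphi):=W\left(\frac{\sin\varphi}{\sin\alpha},\,
\frac{\cos\varphi}{\cos\alpha}\right).
$$
\end{definition}

The two points above correspond to $\varphi=\alpha$ and $\varphi=\pi/2$. The
next lemma shows that $T$ does not decrease when we move from the first towards
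the second in steps of length $2\alpha$.

\begin{lemma}\label{lem:step}
For $0\leq\theta\leq\pi/2$, we have
$$
T(\theta+\alpha)\geq T(\theta-\alpha)
\qquad\text{and}\qquad
T(\theta+\alpha)\geq|\F|^2\cos^n\theta.
$$
\end{lemma}

\begin{proof}
For any real $\theta$, take $s=\cos\theta$ and $t=\tan\alpha\,\sin\theta$. Since
$q-1=\cot^2\alpha$, the addition formulas give
$$
s+(q-1)t=\frac{\sin(\alpha+\theta)}{\sin\alpha},
\qquad
s-t=\frac{\cos(\alpha+\theta)}{\cos\alpha}.
$$
Thus Lemma~\ref{lem:Delsarte} becomes
$$
T(\alpha+\theta)
=\sum_{k=0}^n b_k\,(\cos\theta)^{n-k}(\tan\alpha\,\sin\theta)^k.
$$
For $0\leq\theta\leq\pi/2$, every term of this sum is nonnegative. Replacing
$\theta$ by $-\theta$ only changes the signs of the terms with odd $k$, and $T$
is an even function by \eqref{eq:even}. Hence
$$
T(\alpha+\theta)\geq T(\alpha-\theta)=T(\theta-\alpha).
$$
The second inequality follows by keeping only the term $k=0$.
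\end{proof}

\subsection{The Bound for Words}

We now step back from $\pi/2$ until we are less than one step away from
$\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:words}]
Write $\pi/2-\alpha=\beta+2r\alpha$, where $r\geq0$ is an integer and
$0\leq\beta<2\alpha$. The angles $\theta=\beta+2j\alpha$ with $0\leq j\leq r$
all lie in $[0,\pi/2]$. Applying the first inequality of Lemma~\ref{lem:step}
for $j=r,\ldots,1$, and the second for $j=0$, we obtain
$$
T(\pi/2)=T\bigl(\beta+(2r+1)\alpha\bigr)\geq\cdots\geq T(\beta+\alpha)
\geq|\F|^2\cos^n\beta.
$$
By \eqref{eq:diagonal}, $T(\pi/2)=q^{n/2}|\F|$. Also,
$\cos\beta\geq\cos2\alpha=1-2/q>0$. Consequently,
$$
q^{n/2}|\F|\geq\left(1-\frac2q\right)^n|\F|^2,
$$
and the theorem follows on dividing by $(1-2/q)^n|\F|$.
\end{proof}

\section{Even-Intersecting Families of Permutations}\label{sec:perm}

It remains to take $q=n$ and to check the known construction (see \cite{BDM}).

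\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify $\sigma\in S_n$ with the word $(\sigma(1),\ldots,\sigma(n))\in[n]^n$.
This preserves intersections. Since $n\geq4$, Bernoulli's inequality gives
$(1-2/n)^{n/4}\geq1/2$. Therefore, by Theorem~\ref{thm:words},
$$
M(n)\leq\left(1-\frac2n\right)^{-n}n^{n/2}\leq16\,n^{n/2}.
$$
Put $m:=n/2$. Stirling's bound $m!\geq\sqrt{2\pi m}\,(m/e)^m$ yields
$$
n!!=2^m\,m!\geq\sqrt{\pi n}\;e^{-n/2}\,n^{n/2},
$$
which proves the last inequality of the theorem.

For the lower bound, split $[n]$ into the blocks $\{2j-1,2j\}$, $1\leq j\leq m$.
The group $S_2\wr S_m$ consists of the $2^m\,m!=n!!$ permutations that map every
block onto a block. If two of them agree at one point of a block, then they map
that block onto the same block, so they agree at its other point as well. Their
intersection is thus a union of blocks and has even size. Hence $M(n)\geq n!!$.
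\end{proof}

\end{document}
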